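\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{pro}{Proposition}
\newtheorem{lmm}[pro]{Lemma}
\newtheorem{crl}[pro]{Corollary}
\newtheorem{aux}{Lemma}[section]
\newcommand{\ex}[2]{\langle #1,#2\rangle}
\newcommand{\KL}{D_{KL}}
\setlist[enumerate]{label=(\roman*),noitemsep}

\begin{document}

\title{Pooling and Separation in Costly Persuasion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the game of Jiang (2024), in which a sender with a noisy private signal runs a public experiment at a log-likelihood ratio cost. When good news is costly enough for single-crossing to fail, we find every D1 equilibrium, allowing the sender to randomize. An equilibrium always exists, and equilibrium payoffs are indexed by one number and Pareto ranked for the sender. We then lift the restriction to experiments with two outcomes. With three or more there is at most one equilibrium outcome, whatever the costs, and no informative experiment is shared. We determine when it exists, and show that approximate equilibria always exist and have a unique limit. In this limit, every type provides weakly less information than under a public signal if the cost of good news is above Jiang's threshold, and weakly more if it is below. Finally, if the best private signal is strong enough to persuade the receiver by itself but the prior is not, no D1 equilibrium exists.

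\medskip\noindent\textsc{JEL Codes:} C72, D82, D83
\end{abstract}

\section{Introduction}

A firm that designs a trial for a regulator usually knows something about its product already. So does a founder who decides how demanding a demonstration to stage for investors. In both cases the design is evidence, and the audience will read it along with the result. The design also has a price, and the expected price depends on what the designer expects to find.

Does the audience end up with a better test or a worse one? Jiang (2024) poses this question in a model with two states, a receiver who approves or rejects, and a sender who pays different prices for good and bad news. He identifies a threshold for the price of good news. Below it, preferences are single-crossing and the D1 criterion selects one outcome. Above it, indifference curves can cross three times. For that case he characterizes the equilibria in which all types act alike, and gives necessary conditions for partial pooling. This leaves open whether an equilibrium always exists, and what the other equilibria are.

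Our first result answers both questions (Proposition \ref{p:two}). Above the threshold, every equilibrium divides the types into three intervals. Low types separate by testing less than they would if their signals were public. Middle types pool. High types separate by testing more. The location of the pooled experiment determines the three intervals and all payoffs, and the only remaining condition is that the pooled experiment persuade the receiver. An equilibrium in pure strategies always exists, and all types rank the equilibria in the same way.

Our second result concerns the number of outcomes an experiment may have (Proposition \ref{p:three}). Jiang allows two and remarks that this loses no generality. That is true when the sender's signal is public, but it fails in the signaling game. The sender can add a rare third outcome that is extremely strong evidence of the bad state. This costs almost nothing in the good state and any amount she likes in the bad state, so it deters pessimists more than optimists. Once it is available, types never pool on an informative experiment, and at most one outcome satisfies D1. An exact equilibrium can fail to exist, because the sender may always want the third outcome to be rarer still. We give a necessary and sufficient condition for existence. Approximate equilibria always exist, and they converge to one explicit outcome.

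This gives the opening question a definite answer (Proposition \ref{p:info}). Above the threshold, Jiang shows that information is lost in some pooling equilibria, relative to a sender with no signal. With unrestricted experiments we obtain a comparison that holds for every type and uses the same benchmark on both sides of the threshold. Making the sender's signal private weakly lowers the informativeness of her experiment above the threshold, weakly raises it below, and leaves it unchanged at the threshold.

These results maintain Jiang's assumption that no private signal would persuade the receiver by itself. Proposition \ref{p:precise} settles the opposite case: for any number of outcomes, a D1 equilibrium exists if and only if the prior already persuades him. We also show that, with unrestricted experiments, separation and uniqueness of payoffs extend to every continuous and strictly increasing reward for the sender.

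\subsection{Related literature}

The model descends from Kamenica and Gentzkow (2011), with costs as in Gentzkow and Kamenica (2014). The cost function is axiomatized by Pomatto, Strack and Tamuz (2023). Hedlund (2017) introduces a partially informed sender with free experiments, and shows that D1 equilibria either separate or disclose the state. Kosenko (2023) shows that this depends on the available experiments and on the receiver's action set.

The closest work is Jiang (2024), and we use several of his ideas. The threshold, the two loci on which indifference curves are tangent, and the distinction between nearby and large deviations are his. So is the observation that pooling involves a single interval of types on one of these loci. Lemmas \ref{l:curve} and \ref{l:twin} below are versions of his Proposition 2 and Lemma 4. We prove them because we need additional global information about indifference curves. For two outcomes and single-crossing preferences, his Proposition 7 gives the unique pure D1 outcome, and we do not revisit that case.

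The type-by-type maximization that we use goes back to Riley (1979). The D1 criterion is due to Banks and Sobel (1987) and Cho and Kreps (1987). Cho and Sobel (1990) and Ramey (1996) show that it selects separation under sorting conditions. Chen, Ishida and Suen (2022) characterize equilibria and prove existence under double-crossing, where low types separate and high types pool. The third crossing here adds a separating interval at the top. Our third outcome acts like the burned money of Austen-Smith and Banks (2000), except that it is burned in only one state.

\medskip
Section \ref{s:model} sets up the game and Section \ref{s:inc} studies the sender's incentives. Section \ref{s:eq} contains the main results and Section \ref{s:disc} three extensions. Proofs are collected in the Appendix.

\section{The Model}\label{s:model}

The state is $\omega\in\{G,B\}$. The sender (she) privately learns her type $\theta\in\{1,\dots,N\}$, where $N\ge2$ and every type has positive probability. Type $\theta$ assigns probability $\mu_\theta$ to $G$, with $0<\mu_1<\dots<\mu_N<1$. The receiver (he) has prior $\mu_0=\mathbb E[\mu_\theta]$.

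\subsection{Experiments and strategies}

Fix $k\in\{2,3,\dots,\infty\}$. An experiment $\pi=(P_G,P_B)$ is a pair of distributions on a finite set of at most $k$ outcomes. Given the state, its outcome is independent of $\theta$. We identify Blackwell equivalent experiments and write $\varnothing$ for the uninformative one. Jiang's game is the case $k=2$.

Each type chooses a lottery over finitely many experiments. She \emph{uses} the experiments in its support, and an experiment is \emph{on path} if some type uses it. The receiver sees the experiment, forms an interim belief $\beta(\pi)\in[\mu_1,\mu_N]$, and then sees the outcome.

\subsection{Payoffs}

The receiver approves if and only if his posterior is at least $\bar\beta\in(0,1)$. At interim belief $\beta$, he therefore approves after the outcomes $s$ with
\[
\frac{P_B(s)}{P_G(s)}\le \mathbf Q(\beta):=\frac{\beta}{1-\beta}\cdot\frac{1-\bar\beta}{\bar\beta}.
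\]
Write $Q_\theta=\mathbf Q(\mu_\theta)$. Except in Sections \ref{s:precise} and \ref{s:general}, we assume $\mu_N<\bar\beta$, so that every $Q_\theta<1$.

Approval is worth $1$ to the sender. At belief $\mu$, an experiment costs her
\[
\mu\, C_g\KL(P_G\|P_B)+(1-\mu)\,C_b\KL(P_B\|P_G),
\]
where $C_g,C_b>0$ are the prices of good and bad news. We discard experiments of infinite cost. Let $p$ and $q$ be the probabilities of approval in states $G$ and $B$ at interim belief $\beta$. The \emph{payoff vector} of $\pi$ is
\[
z(\pi,\beta)=(z_G,z_B)=\bigl(p-C_g\KL(P_G\|P_B),\ q-C_b\KL(P_B\|P_G)\bigr).
\]
Both coordinates are nondecreasing in $\beta$. A sender with belief $\mu$ obtains
\[
f(z,\mu)=\mu z_G+(1-\mu)z_B .
\]

Call $z$ \emph{steeper} than $z'$ if $z_G>z'_G$ and $z_B<z'_B$. If $\mu<\mu'$ and $f(z-z',\mu)\le0\le f(z-z',\mu')$, then either $z=z'$ or $z$ is steeper than $z'$. As usual, it follows that the incentive constraints between adjacent types imply all the others.

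\subsection{Equilibrium and the D1 criterion}

In an equilibrium, on-path beliefs follow Bayes' rule, type $\theta$ obtains the same payoff $v_\theta$ from every experiment she uses, and no experiment gives her more. For an off-path $\pi$, let
\[
D_\theta=\{\beta:f(z(\pi,\beta),\mu_\theta)>v_\theta\},\qquad
D^0_\theta=\{\beta:f(z(\pi,\beta),\mu_\theta)\ge v_\theta\},
\]
where $\beta$ ranges over $[\mu_1,\mu_N]$. Type $i$ is \emph{excluded} if $D_i^0\subsetneq D_j$ for some $j$. The equilibrium satisfies D1 if every off-path belief lies in the convex hull of the beliefs of the types that are not excluded. This is the criterion as Jiang applies it. A \emph{D1 outcome} is the sender's strategy in such an equilibrium.

A \emph{D1 $\varepsilon$-equilibrium} is defined in the same way, except that a type pays a fee $\varepsilon\ge0$ for leaving the support of her lottery. Thus $v_\theta+\varepsilon$ replaces $v_\theta$ in the bound on deviation payoffs and in the sets $D_\theta$ and $D^0_\theta$.

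\section{The Sender's Incentives}\label{s:inc}

\subsection{Binary experiments}

An informative binary experiment is a pair $0<q<p<1$ of probabilities of the good outcome. We use the coordinates
\[
x=\frac qp,\qquad t=\frac{q(1-p)}{p(1-q)},\qquad 0<t<x<1,
\]
and write $\pi=\ex xt$. For $t\ge x$ we set $\ex xt=\varnothing$, represented by $p=q=0$. For fixed $x$, a lower $t$ means a Blackwell more informative experiment. We call $\pi$ \emph{admissible for $\theta$} if $\pi=\varnothing$ or $x\le Q_\theta$.

Let $z(\pi)$ be the payoff vector when exactly the good outcome is approved, and abbreviate $f(z(\pi),\mu)$ to $f(\pi,\mu)$. Both coordinates of $z(\pi)$ are concave in $(p,q)$ and strictly increasing in $q$. Substituting $q=(x-t)/(1-t)$ and $p=q/x$ gives
\begin{equation}\label{e:z}
z_G=1+C_g\ln x-\frac{1-x}{x}\,a(t),\qquad z_B=1-C_b\ln x-(1-x)\,b(t),
\end{equation}
where
\[
a(t)=\frac{t(1+C_g\ln t)}{1-t},\qquad b(t)=\frac{1-C_b\ln t}{1-t}>0.
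\]
At $t=x$ these formulas give $z(\varnothing)=0$. Define
\[
m(t)=1+C_g(1-t+\ln t),\qquad n(t)=1-C_b(1/t-1+\ln t).
\]
Differentiation yields
\begin{gather}
a'=\frac{m}{(1-t)^2}=\frac{C_gt+a}{t(1-t)},\qquad b'=\frac{n}{(1-t)^2}=\frac{bt-C_b}{t(1-t)},\label{e:ab}\\
\partial_xz=\Bigl(\frac{C_gx+a}{x^2},\frac{bx-C_b}{x}\Bigr),\qquad
\partial_tz=-\frac{1-x}{(1-t)^2}\Bigl(\frac mx,\,n\Bigr).\label{e:dz}
\end{gather}

On $(0,1)$, both $m$ and $n$ increase strictly from $-\infty$ to $1$. Let $t_g$, $t_b$ and $t_0$ solve
\[
m(t_g)=0,\qquad n(t_b)=0,\qquad \bar\beta\,m(t_0)+(1-\bar\beta)\,n(t_0)=0.
\]
Then $t_0$ lies strictly between $t_g$ and $t_b$, unless all three coincide. Jiang's threshold is $\hat K(C_b)=(t_b-1-\ln t_b)^{-1}$, so $C_g-\hat K(C_b)$ has the sign of $t_g-t_b$.

By \eqref{e:dz}, every type's payoff is strictly single-peaked in $t$ for fixed $x$. So is $z_G$, with peak $\ex x{t_g}$. The unique best admissible experiment of type $\theta$ is
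\[
\pi^{si}_\theta=\ex{Q_\theta}{t_0}.
\]
This is the symmetric information benchmark: she would run it if her type were public.

\subsection{A test for D1}

Let $Z_\theta$ be the set of all vectors $z(\pi,\beta)$ with $\beta\in[\mu_1,\mu_\theta]$. \emph{Program $\theta$} is
\[
R_\theta(v)=\sup\{f(z,\mu_\theta):z\in Z_\theta,\ f(z,\mu_{\theta-1})\le v\}.
\]
For $\theta=1$ the constraint is omitted, so $R_1$ is a constant. Each $R_\theta$ is nondecreasing, and is nonnegative for $v\ge0$. When $k=2$ and $v\ge0$, the program amounts to a choice among experiments admissible for $\theta$, since all other vectors in $Z_\theta$ give negative payoffs.

\begin{lmm}\label{l:test}
Let $k=2$. Fix a strategy of the sender, and let $v_1,\dots,v_N$ be the payoffs under Bayes' rule. The strategy is a D1 outcome if and only if every type uses only experiments that are best for her among those on path, and $v_\theta\ge R_\theta(v_{\theta-1})$ for all $\theta$.
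\end{lmm}

\subsection{Nearby deviations}

Along an indifference curve, a larger $z_G$ means a steeper payoff vector, which attracts higher types and repels lower ones.

\begin{lmm}\label{l:curve}
Let $C_g>\hat K(C_b)$.
\begin{enumerate}
\item There are $0<\check t<t_b<t_g<\hat t<1$ such that $a(t)b(t)+C_gC_b$ is negative on $(\check t,\hat t)$ and positive outside $[\check t,\hat t]$.
\item Fix $\mu\in(0,1)$ and $v\in[0,1)$. The informative experiments with $f(\pi,\mu)=v$ form a smooth curve $\ex{x(t)}t$, $0<t<\bar t$. If $v>0$, then $\bar t=1$, and $f(\ex xt,\mu)\ge v$ exactly when $x\ge x(t)$. If $v=0$, then $\bar t\in(t_b,t_g)$ and $z\to0$ as $t\uparrow\bar t$.
\item Along this curve, $z_G$ is strictly increasing in $t$ between $\check t$ and $\hat t$, and strictly decreasing on either side. Moreover, $x(t)$ is strictly decreasing on $(0,t_b]$, and both $x(t)$ and $z_G$ tend to $1$ as $t\downarrow0$.
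\end{enumerate}
\end{lmm}

A type can therefore move to a nearby steeper experiment at no loss, unless $t=\hat t$. The candidates for pooling are
\[
\varphi(\xi)=\ex\xi{\hat t},\qquad \xi\in[\hat t,1).
\]
They include $\varphi(\hat t)=\varnothing$. By \eqref{e:z}--\eqref{e:dz}, both coordinates of $z(\varphi(\xi))$ increase strictly from $0$ to $1$ as $\xi$ rises.

\subsection{Large deviations}

Each candidate has a distant experiment with the same payoff vector, and the steeper experiments lie beyond that one.

\begin{lmm}\label{l:twin}
Let $C_g>\hat K(C_b)$. For each $\xi\in[\hat t,1)$, exactly one other binary experiment has the same payoff vector as $\varphi(\xi)$. This \emph{twin} $\ex{X(\xi)}{T(\xi)}$ satisfies $T(\xi)<\check t$ and $X(\xi)>\xi$, and $X$ is strictly increasing. Every binary experiment steeper than $\varphi(\xi)$ has $x>X(\xi)$.
\end{lmm}

\section{Equilibrium Outcomes}\label{s:eq}

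\subsection{Two outcomes}

Let $k=2$ and $C_g>\hat K(C_b)$. A separating type $\theta\ge2$ will run $\ex{Q_\theta}t$, where $t\in(0,Q_\theta]$ solves
\begin{equation}\label{e:ic}
f(\ex{Q_\theta}t,\mu_{\theta-1})=v_{\theta-1}.
\end{equation}
This equation has at most two roots. The larger one deters imitation by testing less, and the smaller one by testing more.

We first construct experiments $\pi^-_1,\dots,\pi^-_r$ and a number $\xi_*$. If $Q_1\le t_0$, set $r=0$ and $\xi_*=\hat t$. Otherwise start from $\pi_1^-=\pi^{si}_1$. Given $\pi^-_\theta$, define $\xi_\theta$ by
\[
f(\varphi(\xi_\theta),\mu_\theta)=f(\pi^-_\theta,\mu_\theta).
\]
If $\theta=N$ or $Q_{\theta+1}\ge\xi_\theta$, stop and set $r=\theta$ and $\xi_*=\xi_r$. If not, let $\pi^-_{\theta+1}$ be given by the larger root of \eqref{e:ic} for type $\theta+1$, with $v_\theta=f(\pi^-_\theta,\mu_\theta)$.

For $\xi\in[\xi_*,1)$, a \emph{$\xi$-profile} is a strategy of the following form.
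\begin{itemize}
\item \emph{Low types}, those with $\theta\le r$ and $\xi_\theta>\xi$, run $\pi^-_\theta$.
\item \emph{High types}, those with $Q_\theta>X(\xi)$, run the experiment $\pi^+_\theta$ given by the smaller root of \eqref{e:ic}. Here $v_{\theta-1}$ is the value of $f(\cdot,\mu_{\theta-1})$ at the experiments assigned to type $\theta-1$.
\item \emph{Middle types}, all the others, run $\varphi(\xi)$, with two exceptions for ties. A type with $\xi_\theta=\xi$ may move any probability to $\pi^-_\theta$. A type with $Q_\theta=X(\xi)$ may move any probability to the twin of $\varphi(\xi)$.
\end{itemize}
The proof shows that all these roots exist and that $\xi_1>\dots>\xi_r$. The three groups are consecutive intervals, and the middle one always contains type $\max\{r,1\}$.

\begin{pro}\label{p:two}
Let $k=2$ and $C_g>\hat K(C_b)$. A strategy is a D1 outcome if and only if it is a $\xi$-profile for some $\xi\in[\xi_*,1)$ and satisfies the following condition: if $\varphi(\xi)$ is informative and on path, then
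\begin{equation}\label{e:obey}
\xi\le\mathbf Q\bigl(\mathbb E[\mu_\theta\mid\varphi(\xi)\text{ is run}]\bigr).
\end{equation}
\end{pro}

The probabilities of the types enter only through \eqref{e:obey}. Jiang's pooling and uninformative equilibria are the profiles in which every type runs $\varphi(\xi)$.

\begin{crl}\label{c:two}
Let $k=2$ and $C_g>\hat K(C_b)$.
\begin{enumerate}
\item A D1 equilibrium in pure strategies exists, with $\xi=\xi_*$.
\item Every type's equilibrium payoff is a nondecreasing function of $\xi$. Hence the D1 equilibria are Pareto ranked for the sender.
\item A separating D1 equilibrium exists if and only if $r\ge N-1$ or $Q_{r+2}\ge X(\xi_*)$. If $r=N$, the D1 outcome is unique.
\end{enumerate}
\end{crl}

\subsection{Three or more outcomes}

Take an experiment $\pi$ and a number $w>0$. For small $\eta>0$, put $\eta'=\eta\exp(-w/(C_b\eta))$ and add one outcome:
\begin{equation}\label{e:burn}
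P^\eta_G=\bigl((1-\eta')P_G,\ \eta'\bigr),\qquad P_B^\eta=\bigl((1-\eta)P_B,\ \eta\bigr).
\end{equation}
We have $\eta\ln(\eta/\eta')=w/C_b$, while $\eta'\ln(\eta'/\eta)\to0$ as $\eta\to0$. In the limit, the cost rises by $w$ in the bad state and is unchanged in the good state. The likelihood ratios $P_B/P_G$ of the old outcomes fall slightly. So if $\pi$ is binary and admissible for $\theta$, the new payoff vectors at belief $\mu_\theta$ converge to $z(\pi)-(0,w)$. We call this \emph{burning $w$}.

The following recursion defines experiments $\pi^*_\theta$, amounts burned $w_\theta$, and payoffs
\[
v^*_\theta=f(\pi^*_\theta,\mu_\theta)-(1-\mu_\theta)w_\theta .
\]
Set $\pi_1^*=\pi^{si}_1$ and $w_1=0$. For $\theta\ge2$, move $t$ from $t_0$ toward $t_g$, and stop as soon as
\[
f(\ex{Q_\theta}t,\mu_{\theta-1})\le v^*_{\theta-1}\qquad\text{or}\qquad t=t_g .
\]
Let $\pi^*_\theta=\ex{Q_\theta}t$ be the stopping point, and let
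\[
w_\theta=\frac{\max\{f(\pi^*_\theta,\mu_{\theta-1})-v^*_{\theta-1},\,0\}}{1-\mu_{\theta-1}} .
\]
In words, each type distorts her experiment toward the one that is best in the good state. If that does not deter the type below, she burns the rest.

Experiments \emph{converge} to $\pi^*$ if they can be garbled into $\pi^*$, and $\pi^*$ into them, with total variation errors that vanish in both states. This is convergence in Le Cam's distance.

\begin{pro}\label{p:three}
Let $k\ge3$, and let $C_g,C_b>0$ be arbitrary.
\begin{enumerate}
\item A D1 equilibrium exists if and only if $w_\theta=0$ for all $\theta$. The D1 outcome is then unique: each type $\theta$ runs $\pi^*_\theta$.
\item For every $\varepsilon>0$, a D1 $\varepsilon$-equilibrium in pure strategies exists. Along any sequence of D1 $\varepsilon$-equilibria with $\varepsilon\to0$, the payoff of type $\theta$ converges to $v^*_\theta$, and her experiment converges in probability to $\pi^*_\theta$.
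\end{enumerate}
\end{pro}

Different types have different $\pi^*_\theta$ unless both are uninformative. So no equilibrium of the binary game that pools on an informative experiment survives a third outcome.

Both cases of (i) occur. Suppose $C_g\ne\hat K(C_b)$ and $Q_1>t_0$, and let all $\mu_\theta$ approach $\mu_1$. Then every $v^*_\theta$ approaches $v_1^*$, which exceeds $f(\ex{Q_1}{t_g},\mu_1)$. Nothing is burned once the types are close enough. Suppose instead that $C_g>\hat K(C_b)$ and $Q_1\le t_0<t_g<Q_2$. Then $v_1^*=0$, while $f(\ex{Q_2}t,\mu_1)>0$ for all $t\in[t_0,t_g]$, so $w_2>0$.

\subsection{The effect of private information on testing}

\begin{pro}\label{p:info}
Compare experiments in the Blackwell order.
\begin{enumerate}
\item Let $k=2$ and $C_g>\hat K(C_b)$. In every D1 equilibrium, each low type $\theta\ge2$ runs an experiment strictly less informative than $\pi^{si}_\theta$, and each high type runs a strictly more informative one.
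\item Let $k\ge3$ and $\theta\ge2$. If $C_g>\hat K(C_b)$, then $\pi^*_\theta$ is weakly less informative than $\pi^{si}_\theta$, and strictly so unless $\pi^{si}_\theta=\varnothing$. If $C_g=\hat K(C_b)$, the two coincide. If $C_g<\hat K(C_b)$, then $\pi^*_\theta$ is weakly more informative, and strictly so exactly when $f(\pi^{si}_\theta,\mu_{\theta-1})>v^*_{\theta-1}$.
\end{enumerate}
\end{pro}

The reason for (ii) is that a type proves her optimism by acting more like a sender who is sure of the good state. Such a sender tests less than the benchmark precisely when $t_g>t_0$.

\section{Discussions}\label{s:disc}

\subsection{Strong private signals}\label{s:precise}

For $\mu_N>\bar\beta>\mu_0$, Jiang (2024, Section 5.2) rules out pooling and leaves open the possibility of partial pooling. In fact there is no D1 equilibrium of any kind.

\begin{pro}\label{p:precise}
Let $\mu_N\ge\bar\beta$, and let $k\ge2$ and $C_g,C_b>0$ be arbitrary. A D1 equilibrium exists if and only if $\mu_0\ge\bar\beta$. In that case every type runs $\varnothing$ and is approved.
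\end{pro}

Once identified, the highest type needs no evidence. She can then burn using only two outcomes.

\subsection{Mixed replies}

Cho and Kreps (1987) define D1 through the receiver's mixed best replies. This lets the criterion compare types even when all of them would gain from approval after the good outcome. It removes none of our equilibria.

\begin{pro}\label{p:mixed}
The outcomes in Propositions \ref{p:two} and \ref{p:three}(i) remain D1 outcomes when $D_\theta$ and $D^0_\theta$ are defined as sets of mixed best replies to beliefs in $[\mu_1,\mu_N]$.
\end{pro}

\subsection{General rewards}\label{s:general}

Suppose now that the sender receives $U(\gamma)$ when the receiver's posterior is $\gamma$, where $U:[0,1]\to\mathbb R$ is continuous and strictly increasing. In the definition of $z(\pi,\beta)$, replace $p$ and $q$ by the expected rewards in the two states. Define $R_\theta$ as before and set $v^*_\theta=R_\theta(v^*_{\theta-1})$.

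\begin{pro}\label{p:general}
Let $k=\infty$, and let $C_g,C_b>0$ be arbitrary. D1 $\varepsilon$-equilibria exist for all $\varepsilon>0$, and their payoffs converge to $v^*$ as $\varepsilon\to0$. Every D1 equilibrium is separating and has payoffs $v^*$. Each experiment that type $\theta$ uses in it maximizes $f(z(\cdot,\mu_\theta),\nu)$ for some $\nu\in[\mu_\theta,1]$.
\end{pro}

Each type thus solves a costly version of the problem of Alonso and C\^amara (2016), as if the receiver held her true belief and she held a weakly more optimistic one.

\section{Conclusions}

Jiang's threshold plays two roles. With binary experiments, it marks the onset of pooling, and above it the equilibria form an ordered family whose worst member for the sender always exists. With richer experiments, informative pooling disappears, and the threshold determines whether private information raises or lowers the amount of testing.

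Our arguments use two states and a cost that is affine in the sender's belief. They do not cover more states or the Shannon entropy cost. We have also not described approximate equilibria when $\mu_N\ge\bar\beta$.

\appendix
\section{Auxiliary Results and Proofs}

\subsection{Proof of Lemma \ref{l:test}}

Fix numbers $u_1,\dots,u_N$, to be read as $v_\theta+\varepsilon$. Say that $\pi$ \emph{blocks} if there are $\theta$ and $\beta\in[\mu_1,\mu_\theta]$ such that $z=z(\pi,\beta)$ satisfies
\[
f(z,\mu_i)<u_i\ \text{ for all }i<\theta,\qquad f(z,\mu_j)>u_j\ \text{ for some }j.
\]
The next lemma uses only that $z(\pi,\beta)$ is nondecreasing in $\beta$, so it holds in every setting of this paper.

\begin{aux}\label{a:block}
An off-path experiment admits a belief that satisfies D1 and gives no type $j$ more than $u_j$ if and only if it does not block. If $u_\theta\ge R_\theta(u_{\theta-1})$ for all $\theta$, no experiment blocks.
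\end{aux}

\begin{proof}
The sets $D_i$ and $D^0_i$ are upper intervals of $[\mu_1,\mu_N]$, possibly empty, and so are nested. If $\pi$ blocks, then $\beta\in D_j\setminus D_i^0$ for all $i<\theta$. These types are excluded, so D1 forces a belief of at least $\mu_\theta$, at which $j$ gains.

Conversely, a type with the largest $D_i^0$ is never excluded. Let $\theta$ be the lowest type that is not excluded, and assign the belief $\mu_\theta$. Suppose some type gains. Then $\mu_\theta$ belongs to the largest set $D_j$. For each $i<\theta$ there is $\beta_i\in D_j\setminus D_i^0$. The least of $\mu_\theta$ and the $\beta_i$ shows that $\pi$ blocks.

Finally, suppose $\pi$ blocks, and take the least $j$ with $f(z,\mu_j)>u_j$. Then $j\ge\theta$, so $z\in Z_j$, and $z$ is feasible in program $j$ at $u_{j-1}$. Hence $R_j(u_{j-1})>u_j$.
\end{proof}

Sufficiency in Lemma \ref{l:test} follows with $u=v$. For necessity, note that $v_\theta\ge0$ in any equilibrium. If $v_\theta<R_\theta(v_{\theta-1})$, some informative $\pi$ is feasible in program $\theta$ and gives $\theta$ more than $v_\theta$. Lower its $q$ slightly. We obtain an off-path admissible $\pi'$ with $f(\pi',\mu_\theta)>v_\theta$ and, if $\theta\ge2$, with $f(\pi',\mu_{\theta-1})<v_{\theta-1}$. In the latter case $z(\pi')$ is steeper than any vector $z^\circ$ used by $\theta-1$, so $f(\pi',\mu_i)<f(z^\circ,\mu_i)\le v_i$ for all $i<\theta$. Thus $\pi'$ blocks. \qed

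\subsection{Proof of Lemma \ref{l:curve}}

(i) With $\ell=-\ln t$,
\[
\frac{(1-t)^2}{t}(ab+C_gC_b)=(1-C_g\ell)(1+C_b\ell)+2C_gC_b(\cosh\ell-1).
\]
The right side is strictly convex in $\ell>0$, equals $1$ at $\ell=0$, and tends to infinity. It therefore suffices to show that $ab+C_gC_b<0$ at $t_g$ and at $t_b$. By \eqref{e:ab}, $a(t_g)=-C_gt_g$ and $b(t_b)=C_b/t_b$. So the two values are
\[
-\frac{C_gt_g\,n(t_g)}{1-t_g}\qquad\text{and}\qquad\frac{C_b\,m(t_b)}{1-t_b}.
\]
Both are negative because $t_b<t_g$.

(ii) By \eqref{e:ab} and \eqref{e:dz}, for $x>t$,
\begin{equation}\label{e:mono}
\partial_xz_G>0\ \text{ if }t\ge t_g,\qquad \partial_xz_B>0\ \text{ if }t\ge t_b.
\end{equation}
Fix $t$ and let $h(x)=f(\ex xt,\mu)$, extended to $[t,1]$ by \eqref{e:z}. Then $h(t)=0$ and $h(1)=1$. If $t\ge t_g$, then $h'>0$ on $(t,1]$. If $t<t_g$, then $a<0$ by \eqref{e:ab}, so
\[
xh'(x)=\mu(C_g+a/x)+(1-\mu)(bx-C_b)
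\]
is strictly increasing, and $h$ is strictly convex in $\ln x$. In either case $h'(x)>0$ whenever $x>t$ and $h(x)\ge0$. Hence $h=v$ has at most one root $x(t)>t$, and this root is smooth in $t$. For $v>0$ it exists, and $h\ge v$ exactly on $[x(t),1]$.

For $v=0$ the root exists if and only if $h'(t)<0$, that is, $\mu m(t)+(1-\mu)tn(t)<0$. This expression is negative on $(0,t_b]$, increasing on $[t_b,1)$, and positive at $t_g$. Let $\bar t$ be its zero. As $t\uparrow\bar t$, every limit point of $x(t)$ is a zero of the function $h$ belonging to $\bar t$, and so equals $\bar t$. Thus $z\to0$.

(iii) From \eqref{e:ab} and \eqref{e:dz},
\begin{equation}\label{e:J}
J:=\det(\partial_xz,\partial_tz)=\frac{(1-x)(x-t)}{x^2\,t(1-t)}\,(ab+C_gC_b).
\end{equation}
Along the curve, $x'(t)=-\partial_tf/h'$ and hence $dz_G/dt=-(1-\mu)J/h'$. With (i), this gives the monotonicity of $z_G$. For $t\le t_b$ we have $\partial_tf>0$, so $x'(t)<0$. As $t\downarrow0$ we have $a\to0$ and $b\to\infty$, so $h(x)\to-\infty$ for each fixed $x<1$. Therefore $x(t)\to1$, and $z_G\to1$ by \eqref{e:z}. \qed

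\subsection{Proof of Lemma \ref{l:twin}}

We begin with two comparisons that are also needed later.

\begin{aux}\label{a:compare}
Let $C_g>\hat K(C_b)$.
\begin{enumerate}
\item Let $t_2<t_1\le x$ and $t_1\in[\check t,\hat t]$. Then $z(\ex x{t_2})$ is neither equal to nor steeper than $z(\ex x{t_1})$.
\item Let $\pi\ne\pi^{si}_\theta$ be either $\varnothing$ or $\ex xt$ with $x\le Q_\theta$ and $t\ge t_0$. Then $f(\pi^{si}_\theta,\mu)>f(\pi,\mu)$ for all $\mu\in(0,\mu_\theta]$.
\end{enumerate}
\end{aux}

\begin{proof}
(i) Otherwise \eqref{e:z} gives $a(t_2)\le a(t_1)$ and $b(t_2)\ge b(t_1)$. Since $a(t_1)b(t_1)\le-C_gC_b$, we have $a(t_1)<0$, and so $a(t_2)b(t_2)\le-C_gC_b$. Thus $t_2\in[\check t,\hat t]$. By \eqref{e:ab},
\begin{equation}\label{e:key}
a'b-C_gb'=\frac{ab+C_gC_b}{t(1-t)},
\end{equation}
so $a-C_g\ln b$ is strictly decreasing on $[\check t,\hat t]$. This contradicts the two inequalities we started from.

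(ii) The inequality holds at $\mu_\theta$ by optimality of $\pi^{si}_\theta$. It holds weakly at $\mu=0$, because $z_B$ increases in $x$ and decreases in $t$ when $t\ge t_0>t_b$. Both sides are affine in $\mu$.
\end{proof}

Fix any $\mu\in(0,1)$ and consider its indifference curve through $\varphi(\xi)$. By Lemma \ref{l:curve}, every other point with $t\ge\check t$ has a smaller $z_G$ than $\varphi(\xi)$. On $(0,\check t]$, $z_G$ decreases strictly from $1$. So exactly one other point $\ex XT$ has the same $z_G$, and hence the same vector, and $T<\check t$. It does not depend on $\mu$, since it lies on every indifference curve through $\varphi(\xi)$. The steeper points of the curve are those with $t<T$, and they have $x>X$. Every experiment steeper than $\varphi(\xi)$ is indifferent to it at some $\mu\in(0,1)$, so this covers all of them.

If $X\le\xi$, some $t_2\le T$ has $x(t_2)=\xi$. Then $z(\ex\xi{t_2})$ is equal to or steeper than $z(\ex\xi{\hat t})$, contrary to Lemma \ref{a:compare}(i). Hence $X>\xi$.

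At the twin $J>0$, so $X$ is differentiable by the inverse function theorem. Since $a(\hat t)b(\hat t)=-C_gC_b$, the derivative of $z(\varphi(\xi))$ is a positive multiple of $(C_g,\xi b(\hat t))$. By Cramer's rule, $X'$ has the sign of the left side of
\[
-C_gb'(T)+\frac\xi X\,b(\hat t)\,a'(T)\;>\;-a'(T)\Bigl[b(T)-\frac\xi X\,b(\hat t)\Bigr],
\]
where the inequality is \eqref{e:key} at $T$. Here $a'(T)<0$. Also $b(T)>b(\hat t)$, because $z_B(\ex XT)=z_B(\ex\xi{\hat t})<z_B(\ex X{\hat t})$ by \eqref{e:mono}. Thus $X'>0$. \qed

\subsection{Proofs of Proposition \ref{p:two} and Corollary \ref{c:two}}

The next lemma decides which root of \eqref{e:ic} a separating type takes.

\begin{aux}\label{a:step}
Let $k=2$, $C_g>\hat K(C_b)$ and $\theta\ge2$. Consider program $\theta$ at $v=f(\varphi(\zeta),\mu_{\theta-1})$.
\begin{enumerate}
\item Suppose $Q_\theta<\zeta$ and $0<v<f(\pi^{si}_\theta,\mu_{\theta-1})$. The unique solution is given by the larger root of \eqref{e:ic}, which lies in $(t_0,\hat t)$. Its value is positive, and $\varphi(\zeta)$ is steeper than it.
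\item Suppose $Q_\theta>X(\zeta)$. The unique solution is given by the smaller root of \eqref{e:ic}, which is below $\check t$. It is steeper than $\varphi(\zeta)$.
\end{enumerate}
\end{aux}

\begin{proof}
In both cases $\pi^{si}_\theta$ violates the constraint. In (ii) this is Lemma \ref{a:compare}(ii) with $\pi=\varphi(\zeta)$. Take a feasible point at which the constraint is slack, and move along the segment toward $\pi^{si}_\theta$ in the $(p,q)$ plane until it binds. By concavity, type $\theta$ strictly gains. It therefore suffices to maximize over the admissible part of the curve $f(\cdot,\mu_{\theta-1})=v$. On this curve type $\theta$ ranks experiments by $z_G$.

(ii) The points with a larger $z_G$ than $\varphi(\zeta)$ are those with $t<T(\zeta)$. There, $z_G$ and $x$ both decrease in $t$, and $x$ ranges over $(X(\zeta),1)$. So the best admissible point has $x=Q_\theta$. It is the smaller root because the left side of \eqref{e:ic} increases on $(0,t_b]$.

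(i) By Lemma \ref{l:curve}(ii) and single-peakedness, the admissible part of the curve is $t\in[t_2,t_1]$, where $t_2<t_0<t_1$ are the roots of \eqref{e:ic}. Since $x(\hat t)=\zeta>Q_\theta$, we have $t_1<\hat t$. By Lemma \ref{l:curve}(iii), $z_G$ can be maximized only at an endpoint. Lemma \ref{a:compare}(i) shows that $t_1$ is strictly better than $t_2$. As $z_G$ keeps increasing on $[t_1,\hat t]$, $\varphi(\zeta)$ is steeper than the solution. The value is positive because $\varnothing$ is feasible with slack.
\end{proof}

\emph{Step 1: the experiments $\pi^-_\theta$.} Let $Q_1>t_0$. By induction, Lemmas \ref{a:compare}(ii) and \ref{a:step}(i) show that each $\pi^-_\theta$, $\theta\le r$, is well defined. It has $t\in[t_0,\hat t)$, gives $\theta$ a positive payoff, and uniquely solves program $\theta$ at $f(\pi^-_{\theta-1},\mu_{\theta-1})$. Type $\theta-1$ is indifferent between $\pi^-_\theta$ and the steeper $\varphi(\xi_{\theta-1})$. So type $\theta$ strictly prefers the latter, and $\xi_\theta<\xi_{\theta-1}$.

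Also $\xi_\theta>Q_\theta$. Otherwise single-peakedness would give
\[
f(\varphi(\xi_\theta),\mu_\theta)\le f(\ex{Q_\theta}{\hat t},\mu_\theta)<f(\pi^-_\theta,\mu_\theta).
\]
Thus for $\xi\ge\xi_*$ we have $Q_r<\xi<X(\xi)$, and $r$ is a middle type. If $r=0$, then $Q_1\le t_0<X(\xi)$, and $1$ is a middle type. The low, middle and high types therefore form consecutive intervals.

\medskip
\emph{Step 2: a recursion for payoffs.} Fix $\xi\ge\xi_*$ and define $v_\theta=v_\theta(\xi)$ by
\begin{equation}\label{e:rec}
v_\theta=\max\{R_\theta(v_{\theta-1}),\ f(\varphi(\xi),\mu_\theta)\}.
\end{equation}
Let $E_\theta$ consist of the experiments $\pi$ with $f(\pi,\mu_\theta)=v_\theta$ that either equal $\varphi(\xi)$ or solve program $\theta$ at $v_{\theta-1}$. We show by induction that $E_\theta$ is exactly the set of experiments that a $\xi$-profile allows type $\theta$.

For the low types and the first middle type, this follows from Step 1 and the definition of $\xi_\theta$. When $r=0$, it follows because $\varnothing$ uniquely solves program 1.

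Let $\theta$ be a later middle type, so that $v_{\theta-1}=f(\varphi(\xi),\mu_{\theta-1})$. A feasible experiment that gives her at least $f(\varphi(\xi),\mu_\theta)$ has a vector equal to or steeper than that of $\varphi(\xi)$. Since $Q_\theta\le X(\xi)$, Lemma \ref{l:twin} leaves only $\varphi(\xi)$ and its twin. The twin is feasible exactly when $Q_\theta=X(\xi)$.

Let $\theta$ be a high type, and define $\zeta$ by $v_{\theta-1}=f(\varphi(\zeta),\mu_{\theta-1})$. We carry the induction hypothesis that $\zeta\ge\xi$ and $Q_\theta>X(\zeta)$. It holds for the first high type, with $\zeta=\xi$. By Lemma \ref{a:step}(ii), program $\theta$ has the unique solution $\pi^+_\theta$, which is steeper than $\varphi(\zeta)$. Thus $f(\pi^+_\theta,\mu_\theta)=f(\varphi(\zeta'),\mu_\theta)$ for some $\zeta'>\zeta$, and $E_\theta=\{\pi^+_\theta\}$. Moreover,
\[
z_B(\pi^+_\theta)<z_B(\varphi(\zeta))<z_B(\varphi(\zeta')),
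\]
so $\pi^+_\theta$ is steeper than $\varphi(\zeta')$ as well. Lemma \ref{l:twin} gives $X(\zeta')<Q_\theta$, which yields the hypothesis for the next type.

At $\xi=\xi_*$, the experiment $\varphi(\xi_*)$ is admissible for every type above $r$, and $\pi^-_r\in E_r$ if $r\ge1$. So every $E_\theta$ contains an experiment that is feasible in program $\theta$, and
\begin{equation}\label{e:riley}
v_\theta(\xi_*)=R_\theta(v_{\theta-1}(\xi_*))\quad\text{for all }\theta.
\end{equation}

\medskip
\emph{Step 3: sufficiency.} Take a $\xi$-profile that satisfies the condition of the proposition. Every on-path experiment other than $\varphi(\xi)$ is used by a single type $\theta$ and has $x=Q_\theta$. Together with \eqref{e:obey}, this shows that each on-path $\pi$ has vector $z(\pi)$. The payoffs are thus $v(\xi)$, and $v_\theta\ge R_\theta(v_{\theta-1})$ by \eqref{e:rec}.

By \eqref{e:rec}, no type gains from $\varphi(\xi)$. Any other experiment of type $\theta$ is feasible in program $\theta$, so it does not attract $\theta-1$. It is also feasible in program $\theta+1$, so it does not attract $\theta+1$. All adjacent constraints hold, and Lemma \ref{l:test} applies.

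\medskip
\emph{Step 4: necessity.} Take a D1 equilibrium with payoffs $v$. Since $v_\theta\ge0$, every informative on-path experiment is approved after its good outcome. Let $\pi=\ex xt$ be such an experiment, with $t\ne\hat t$, and let $\theta$ be its highest user. Then $x\le\mathbf Q(\beta(\pi))\le Q_\theta$. So $\pi$ is feasible in program $\theta$, and it solves that program by Lemma \ref{l:test}.

Suppose $x<Q_\theta$. By Lemma \ref{l:curve}(iii), type $\theta$'s indifference curve contains a nearby steeper point, which all lower types like strictly less. Raising its $q$ slightly gives a feasible improvement, a contradiction. Hence $x=Q_\theta$, so $\beta(\pi)=\mu_\theta$ and only $\theta$ uses $\pi$.

All types rank the experiments $\varphi(\xi)$ strictly and alike, so at most one of them is on path. If none is, then $v_\theta=R_\theta(v_{\theta-1})$ for all $\theta$. By \eqref{e:riley}, $v=v(\xi_*)$, and Step 2 shows that the strategy is a $\xi_*$-profile.

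Suppose $\varphi(\xi)$ is on path. Lemma \ref{l:test}, \eqref{e:riley} and the monotonicity of $R_\theta$ give $v_\theta\ge v_\theta(\xi_*)\ge f(\varphi(\xi_*),\mu_\theta)$ for all $\theta$. Hence $\xi\ge\xi_*$. Each $v_\theta$ is at least as large as both terms in \eqref{e:rec} and equals one of them, so $v=v(\xi)$. By Step 2 the strategy is a $\xi$-profile. If $\varphi(\xi)$ is informative, its approval is \eqref{e:obey}. This proves the proposition. \qed

\begin{proof}[Proof of Corollary \ref{c:two}]
(i) Take $\xi=\xi_*$, let type $r$ run $\pi^-_r$ if $r\ge1$, and let all other middle types run $\varphi(\xi_*)$. If this experiment is informative, each of its users has $Q_\theta\ge\xi_*$, so \eqref{e:obey} holds.

(ii) This follows from \eqref{e:rec} by induction.

(iii) Suppose $r\le N-2$ and $Q_{r+2}<X(\xi_*)$. Since $X$ is increasing, types $r+1$ and $r+2$ run $\varphi(\xi)$ in every $\xi$-profile. Otherwise the equilibrium in (i) is separating, once type $r+2$ is moved to the twin in case $Q_{r+2}=X(\xi_*)$. If $r=N$, then $\xi\ge\xi_N>\max\{Q_N,\hat t\}$, so \eqref{e:obey} keeps $\varphi(\xi)$ off path. This forces $\xi=\xi_N$, with every type running $\pi^-_\theta$.
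\end{proof}

\subsection{Proof of Proposition \ref{p:three}}

For $\theta\ge2$ let $\rho_\theta=(1-\mu_\theta)/(1-\mu_{\theta-1})\in(0,1)$. For every vector $z$,
\begin{equation}\label{e:rho}
f(z,\mu_\theta)=\rho_\theta f(z,\mu_{\theta-1})+(1-\rho_\theta)z_G.
\end{equation}
Define
\[
\Phi_\theta(y,v)=\min\{f(y,\mu_\theta),\ \rho_\theta v+(1-\rho_\theta)y_G\},\qquad \Phi_1(y,v)=f(y,\mu_1).
\]
By \eqref{e:rho}, $\Phi_\theta(y,v)$ is the maximum of $f(z,\mu_\theta)$ subject to $z\le y$ and $f(z,\mu_{\theta-1})\le v$. The unique maximizer is $y-(0,w)$, where $w\ge0$ is the least amount that meets the constraint. The first term of the minimum is the smaller one exactly when $f(y,\mu_{\theta-1})\le v$.

\medskip
\emph{Step 1: the programs.} Let $z\in Z_\theta$, with approval probabilities $(p,q)$. Merging the approved outcomes, and likewise the rejected ones, gives a binary experiment $(p,q)$ that is admissible for $\theta$. Merging weakly lowers both divergences, so $z\le z(p,q)$. Conversely, by \eqref{e:burn}, $z(\pi)-(0,w)$ is a limit of points of $Z_\theta$ whenever $\pi$ is binary and admissible. Burning slightly more than needed makes the constraint strict. Hence
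\begin{equation}\label{e:maxmin}
R_\theta(v)=\sup\{\Phi_\theta(z(\pi),v):\pi\text{ binary and admissible for }\theta\}.
\end{equation}
In particular, for $\theta\ge2$ and $d\ge0$,
\begin{equation}\label{e:lip}
R_\theta(v+d)\le R_\theta(v)+\rho_\theta d.
\end{equation}

Both terms of $\Phi_\theta$ increase strictly in $q$, so only the experiments $\ex{Q_\theta}t$ matter. Among these, the first term is strictly single-peaked at $\ex{Q_\theta}{t_0}$ and the second at $\ex{Q_\theta}{t_g}$. A point outside the two peaks is worse than the nearer peak. As the experiment moves from the first peak to the second, the first term falls and the second rises. The minimum therefore rises until $f(\pi,\mu_{\theta-1})\le v$, and falls afterward.

It follows that $v^*_\theta=R_\theta(v^*_{\theta-1})$, and that $\pi^*_\theta$ is the unique maximizer in \eqref{e:maxmin} at $v^*_{\theta-1}$. Put $z^*_\theta=z(\pi^*_\theta)-(0,w_\theta)$. By construction $f(z^*_\theta,\mu_{\theta-1})\le v^*_{\theta-1}$. Also $f(z^*_\theta,\mu_{\theta+1})\le\Phi_{\theta+1}(z(\pi^*_\theta),v^*_\theta)\le v^*_{\theta+1}$. So the vectors $z^*_\theta$ satisfy all incentive constraints.

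\medskip
\emph{Step 2: existence.} Fix $\varepsilon>0$ and a small $\delta>0$. Using \eqref{e:burn} when $w_\theta>0$, give each type an experiment whose vector at $\mu_\theta$ is within $\delta$ of $z^*_\theta$ in each coordinate. These experiments can be taken distinct, except that several types may run $\varnothing$, whose vector does not depend on beliefs. The resulting payoffs $v_\theta$ are within $\delta$ of $v^*_\theta$, and on-path deviations gain at most $2\delta\le\varepsilon$. Let $u_\theta=v_\theta+\varepsilon$. Then $u_1\ge R_1$, and for small $\delta$, \eqref{e:lip} gives
\[
R_\theta(u_{\theta-1})\le v^*_\theta+\rho_\theta(\varepsilon+\delta)\le v^*_\theta+\varepsilon-\delta\le u_\theta .
\]
Lemma \ref{a:block} supplies the off-path beliefs. If every $w_\theta=0$, the same argument works with $\varepsilon=\delta=0$.

\medskip
\emph{Step 3: a lower bound on payoffs.} Take a sequence of D1 $\varepsilon$-equilibria with $\varepsilon\to0$. We allow $\varepsilon=0$, so that a constant sequence covers exact equilibria. On-path vectors are bounded, because their coordinates are bounded above and their users' payoffs are bounded below. Pass to a subsequence along which payoffs converge to $v$.

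Suppose $v_\theta<R_\theta(v_{\theta-1})$. By \eqref{e:maxmin}, there is $z'=z(\pi)-(0,w)$, with $\pi$ admissible and $w>0$, such that $f(z',\mu_\theta)>v_\theta$ and, if $\theta\ge2$, $f(z',\mu_{\theta-1})<v_{\theta-1}$. Comparing $z'$ with a limit of vectors used by $\theta-1$, as in the proof of Lemma \ref{l:test}, gives $f(z',\mu_i)<v_i$ for all $i<\theta$. By \eqref{e:burn}, infinitely many experiments satisfy these inequalities at belief $\mu_\theta$ with a common positive margin. Far along the sequence they all block, and one of them is off path. This contradicts Lemma \ref{a:block}. Hence $v_\theta\ge R_\theta(v_{\theta-1})$ for all $\theta$.

\medskip
\emph{Step 4: the limit.} Each equilibrium induces a joint law of $(\theta,\beta,p,q,z)$ on a fixed compact set. Pass to a weakly convergent subsequence. Divergence is lower semicontinuous, so every point in the support of the limit satisfies
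\[
q\le\mathbf Q(\beta)p,\qquad z\le z(p,q),\qquad f(z,\mu_\theta)=v_\theta,\qquad f(z,\mu_i)\le v_i\ \text{ for all }i.
\]
In particular $z(p,q)$ is finite, so either $p=q=0$ or $0<q<p<1$. Bayes' rule gives $\mathbb E[(\beta-\mu_\theta)p]=0$ along the sequence, and hence in the limit.

Consider a support point with $\beta\le\mu_\theta$ or $p=0$. Then $(p,q)$ is admissible for $\theta$. By Step 3 it attains \eqref{e:maxmin} at $v_{\theta-1}$, so $q=Q_\theta p$. This forces $\beta=\mu_\theta$ or $p=0$.

Consequently $(\beta-\mu_\theta)p\ge0$ on the whole support. Having mean zero, it vanishes there. So the previous paragraph applies to every support point, and $v_\theta=R_\theta(v_{\theta-1})$ for all $\theta$. By Step 1, $v=v^*$, and every support point has $(p,q)=\pi^*_\theta$ and $z=z^*_\theta$. As this holds for every convergent subsequence, type $\theta$'s $(p,q,z)$ converges in probability to $(\pi^*_\theta,z^*_\theta)$.

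\medskip
\emph{Step 5: the experiments.} For an on-path experiment, let $P^+_\omega$ and $P^-_\omega$ be the distributions of the outcome in state $\omega$, conditional on approval and on rejection. The chain rule for divergence gives
\begin{equation}\label{e:chain}
z_G(p,q)-z_G=C_g\bigl[p\,\KL(P^+_G\|P^+_B)+(1-p)\,\KL(P^-_G\|P^-_B)\bigr].
\end{equation}
The left side is nonnegative, and it tends to zero in probability by Step 4 and upper semicontinuity.

The experiment garbles exactly into $(p,q)$. In the other direction, garble $(p,q)$ by drawing from $P^+_G$ after the good outcome and from $P^-_G$ after the bad one. This reproduces $P_G$. It reproduces $P_B$ with total variation error at most
\[
p\,\|P_G^+-P_B^+\|+\|P^-_G-P^-_B\|.
\]
The limit of $p$ is below $1$, so this error vanishes by \eqref{e:chain} and Pinsker's inequality. This proves (ii).

In an exact equilibrium, \eqref{e:chain} equals zero. Every experiment of type $\theta$ is then Blackwell equivalent to $\pi^*_\theta$. Its vector is both $z(\pi^*_\theta)$ and $z^*_\theta$, so $w_\theta=0$. With Step 2, this proves (i). \qed

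\subsection{Proof of Proposition \ref{p:info}}

All the experiments compared have the form $\ex{Q_\theta}t$. Part (i) follows from Lemma \ref{a:step}, since $\check t<t_0$. In (ii), the recursion moves $t$ from $t_0$ toward $t_g$, and $t_g-t_0$ has the sign of $C_g-\hat K(C_b)$. When $t_g\ne t_0$, the experiment changes exactly when $f(\pi^{si}_\theta,\mu_{\theta-1})>v^*_{\theta-1}$. If $C_g>\hat K(C_b)$ and $\pi^{si}_\theta\ne\varnothing$, this inequality holds, because Lemma \ref{a:compare}(ii) gives
\[
f(\pi^{si}_\theta,\mu_{\theta-1})>f(\pi^{si}_{\theta-1},\mu_{\theta-1})\ge v^*_{\theta-1}.
\]
This completes the proof. \qed

\subsection{Proof of Proposition \ref{p:precise}}

Let $z$ be the vector of an experiment used by type $N$ in a D1 equilibrium, and suppose $z_G<1$. Choose $w$ so that $z'=(1,1-w)$ and $z$ give the same payoff at the belief $(\mu_{N-1}+\mu_N)/2$. Then $z'$ is steeper than $z$, and $w>0$. Hence $f(z',\mu_N)>v_N$, and $f(z',\mu_i)<f(z,\mu_i)\le v_i$ for $i<N$.

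Apply \eqref{e:burn} to $\varnothing$. This gives a binary experiment. Its first outcome has likelihood ratio below $1\le Q_N$, and its second has likelihood ratio above $Q_N$ for small $\eta$. Its vector at belief $\mu_N$ therefore tends to $z'$. So some off-path experiment blocks, a contradiction.

Thus $z_G=1$, which is possible only if the experiment is $\varnothing$ and is approved. Then every type can obtain $1$, and only by running $\varnothing$. All types do so, and approval requires $\mu_0\ge\bar\beta$. Conversely, if $\mu_0\ge\bar\beta$, this strategy gives every type the highest possible payoff, so nothing blocks. \qed

\subsection{Proof of Proposition \ref{p:mixed}}

Merge outcomes with equal likelihood ratios. Mixed best replies are then totally ordered, and payoff vectors increase in that order. Enlarge $Z_\theta$ to include the vectors from mixed best replies to beliefs $\beta\le\mu_\theta$. The construction of off-path beliefs in Lemma \ref{a:block} goes through with replies in place of beliefs. So it suffices to show that the enlargement does not raise $R_\theta(v)$ for $v\ge0$. For $k\ge3$ this follows from \eqref{e:maxmin}, since we still have $z\le z(p,q)$ and $q\le Q_\theta p$.

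For $k=2$, a new vector has the form $z=z(\ex xt)-\lambda(1,x)$, with $\lambda\ge0$ and $x\le Q_\theta$. We may assume $u:=f(z,\mu_\theta)>0$. The quantity $\psi=xz_G-z_B$ does not depend on $\lambda$. By \eqref{e:dz}, its derivative in $t$ has the sign of
\[
n-m=\ell^2\int_0^1(1-s)\bigl(C_ge^{-s\ell}-C_be^{s\ell}\bigr)\,ds,\qquad \ell=-\ln t.
\]
The integral increases in $t$, so $\psi$ is quasiconvex in $t$.

The set of $t'$ with $f(\ex x{t'},\mu_\theta)\ge u$ is a compact interval containing $t$. At one of its endpoints, the vector $z'$ satisfies $f(z',\mu_\theta)=u$ and has $\psi$ at least as large as $z$ does. Hence $z'$ is equal to or steeper than $z$, and lower types like it weakly less. So $z'$ is feasible whenever $z$ is, and it has the same value. \qed

\subsection{Proof of Proposition \ref{p:general}}

By continuity of $U$, \eqref{e:burn} approximates $z(\pi,\mu_\theta)-(0,w)$ for every $\pi$. Therefore
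\begin{equation}\label{e:gen}
R_\theta(v)=\sup_\pi\Phi_\theta(z(\pi,\mu_\theta),v),
\end{equation}
and \eqref{e:lip} holds. A maximizing sequence has bounded vectors. So some limit $z^*_\theta$ of vectors $z(\pi,\mu_\theta)$ has $f(z^*_\theta,\mu_\theta)=v^*_\theta$ and $f(z^*_\theta,\mu_{\theta-1})\le v^*_{\theta-1}$. It does not attract $\theta+1$, because $Z_\theta\subset Z_{\theta+1}$ and $R_{\theta+1}$ is continuous. By burning small amounts, the approximating experiments can be made distinct across types. Steps 2 and 3 in the proof of Proposition \ref{p:three} now apply, with \eqref{e:gen} in place of \eqref{e:maxmin}. They give existence, and they give $v_\theta\ge R_\theta(v_{\theta-1})$ for every limit $v$ of payoffs.

Suppose that along a subsequence type $\theta$ uses experiments whose beliefs tend to some $\beta<\mu_\theta$ and whose vectors tend to $z$. Then $\theta\ge2$. In each state, the mean absolute log-likelihood ratio is at most the corresponding divergence plus $2/e$, and so is bounded. With probability at least $1/2$ in each state, the log-likelihood ratio thus lies in a fixed compact interval. Since $U$ is continuous and strictly increasing, raising the belief to $\mu_\theta$ eventually raises both coordinates by at least some fixed $c>0$. By \eqref{e:gen}, \eqref{e:rho} and $f(z,\mu_{\theta-1})\le v_{\theta-1}$,
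\[
R_\theta(v_{\theta-1})\ge\Phi_\theta\bigl(z+(c,c),v_{\theta-1}\bigr)\ge v_\theta+(1-\rho_\theta)c,
\]
a contradiction.

So the negative part of $\beta(\pi)-\mu_\theta$ vanishes uniformly on path. This difference has mean zero by Bayes' rule, so it tends to zero in probability. In an exact equilibrium it is identically zero, which means separation. In general, each type uses experiments whose beliefs tend to $\mu_\theta$. The reward is continuous in the interim belief, uniformly over likelihood ratios. So \eqref{e:gen} gives $v_\theta\le R_\theta(v_{\theta-1})$, and $v=v^*$.

Finally, let type $\theta$ use an experiment with vector $z$ in an exact equilibrium. The set of vectors $z(\pi,\mu_\theta)$ is convex, because a public lottery over two experiments is an experiment with the averaged vector. By \eqref{e:rho} and \eqref{e:gen}, this set does not meet the open cone
\[
\{z':f(z',\mu_\theta)>f(z,\mu_\theta),\ z'_G>z_G\}.
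\]
A separating line passes through $z$, and its normal is a nonnegative combination of $(\mu_\theta,1-\mu_\theta)$ and $(1,0)$. After scaling, the normal is $(\nu,1-\nu)$ with $\nu\in[\mu_\theta,1]$. \qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Alonso, R. and O. C\^amara (2016). Bayesian persuasion with heterogeneous priors. \emph{Journal of Economic Theory} 165, 672--706.
\item Austen-Smith, D. and J. S. Banks (2000). Cheap talk and burned money. \emph{Journal of Economic Theory} 91, 1--16.
\item Banks, J. S. and J. Sobel (1987). Equilibrium selection in signaling games. \emph{Econometrica} 55, 647--661.
\item Chen, C.-H., J. Ishida and W. Suen (2022). Signaling under double-crossing preferences. \emph{Econometrica} 90, 1225--1260.
\item Cho, I.-K. and D. M. Kreps (1987). Signaling games and stable equilibria. \emph{Quarterly Journal of Economics} 102, 179--221.
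\item Cho, I.-K. and J. Sobel (1990). Strategic stability and uniqueness in signaling games. \emph{Journal of Economic Theory} 50, 381--413.
\item Gentzkow, M. and E. Kamenica (2014). Costly persuasion. \emph{American Economic Review} 104(5), 457--462.
\item Hedlund, J. (2017). Bayesian persuasion by a privately informed sender. \emph{Journal of Economic Theory} 167, 229--268.
\item Jiang, S. (2024). Costly persuasion by a partially informed sender. arXiv:2401.14087, version of November 14, 2024.
\item Kamenica, E. and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101, 2590--2615.
\item Kosenko, A. (2023). Constrained persuasion with private information. \emph{B.E. Journal of Theoretical Economics}, doi:10.1515/bejte-2021-0017.
\item Pomatto, L., P. Strack and O. Tamuz (2023). The cost of information: The case of constant marginal costs. \emph{American Economic Review} 113, 1360--1393.
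\item Ramey, G. (1996). D1 signaling equilibria with multiple signals and a continuum of types. \emph{Journal of Economic Theory} 69, 508--531.
\item Riley, J. G. (1979). Informational equilibrium. \emph{Econometrica} 47, 331--359.
\end{list}

\end{document}
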